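\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Controlled perturbation theory and prethermal correlations in shallow optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bose-Hubbard model after a sudden quench from a Mott state with $n_0$ atoms per site to weak interactions, $U\ll J$. We prove that the expansion in $U$ is valid to every order, in the thermodynamic limit and in every dimension, for times $Jt\le (J/U)^{1-\epsilon}$. Throughout this window the site occupations have bounded moments and correlations stay inside the free light cone of velocity $4J$. The momentum distribution reaches a prethermal plateau, which we calculate. In $1$D it is $n_0+Un_0(n_0+1)/(4J\cos q)$ to leading order. The poles at $q=\pm\pi/2$ are cut off by peaks that grow as $t^{1/3}$, and the one-body density matrix does not decay out to distances of order $t^{1/3}$. In $2$D the plateau is reached as a power law, and an exact value of the density matrix shows that it is not thermal.
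\end{abstract}
\maketitle

\section{Introduction}

Lowering an optical lattice abruptly releases a Mott insulator into a state far from equilibrium, whose correlations can then be imaged \cite{cheneau}. If the interactions are switched off completely, the dynamics is solvable \cite{cramer,barmettler}. If they are weak, one expects a long-lived prethermal state, described by low-order perturbation theory, before the gas thermalizes \cite{moeckel,kollar,bertini}.

Natu and Mueller studied this quench to second order in $U/J$ \cite{natu}. They found ballistic density correlations with no first-order correction, peaks in the $1$D momentum distribution that drift toward $q=\pm\pi/2$, and a thermal-looking distribution in $2$D. Their calculation truncates an infinite hierarchy and has no error estimate. It therefore leaves open which of its long-time features belong to the true dynamics.

The available rigorous methods do not answer this. General prethermalization theorems require an unperturbed Hamiltonian with equally spaced levels \cite{abanin}. For bounded interactions in $d$ dimensions, locality gives a comparison with the free dynamics for $t\ll U^{-1/(d+1)}$ \cite{flores}, and for fermions the series is known to converge for $t\lesssim U^{-1/(2d+1)}$ \cite{zhao}. Bosons are harder, because the general bounds allow of order $t^d$ particles to gather on one site and give a light cone of radius about $t^d$ \cite{kvs,elgart}. A linear cone for Mott states is known in $1$D, with a velocity that is not sharp \cite{yin}. Much longer times have been reached for equilibrium time correlations of classical waves and of fermions in $d\ge4$ \cite{ls,mnst}. Those proofs use the stationarity of the Gibbs state, which is not available after a quench.

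Here we control the Mott quench to all orders up to $t=U^{-1+\epsilon}$, with an exponent that does not depend on $d$. The error in the momentum distribution is small compared with the first-order term throughout this window. We then evaluate that term at long times. The results confirm the free light cone and the finite-momentum peaks of Ref.~\cite{natu}. They also show that the $1$D plateau has no fixed correlation length and that the $2$D plateau is not thermal.

Our proof uses the Husimi function, whose equation of motion is exactly of second order \cite{milburn,trimborn}. From the theory of classical wave turbulence we borrow the idea of closing a high-order expansion with an $\ell^2$ estimate \cite{denghani}. Quantum fluctuations add loops to the expansion, and we bound these with a theorem of Mingo and Speicher \cite{ms}. The new step is a Lyapunov function that carries bounds on all these diagrams forward in time, although the quantum evolution has no trajectories.

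\section{Formalism}

We consider the Hamiltonian
\begin{equation}
H=-J\sum_{\langle xy\rangle}(a_x^\dagger a_y+\mathrm{h.c.})+\frac U2\sum_x \hat n_x(\hat n_x-1)
\end{equation}
on a periodic cube of $N=L^d$ sites. The initial state has exactly $n_0\ge1$ particles on each site. All results refer to the limit $L\to\infty$ at fixed $t$ and $U$, which exists (Appendix~\ref{app:limit}). We set $\hbar=J=1$, fix $0<\epsilon<1$, and write
\begin{equation}
\lambda=n_0(n_0+1),\qquad T=U^{-1+\epsilon}.
\end{equation}
Constants $C$ depend only on $d$, $n_0$, $\epsilon$ and the orders under discussion. The coupling $U>0$ is assumed small enough, depending on the same quantities. An error $O(U^\infty)$ is at most $C_kU^k$ for every $k$.

The one-body density matrix and the density correlation function are
\begin{equation}
g_1(x,t)=\langle a_0^\dagger a_x\rangle_t,\qquad g_2(x,t)=\langle \hat n_0\hat n_x\rangle_t-n_0^2 .
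\end{equation}
Their Fourier transforms $\sum_xe^{-iq\cdot x}g_i$ are the momentum distribution $n_q(t)$ and the structure factor $S_q(t)$. The free dispersion is $\omega_k=-2\sum_i\cos k_i$. The free propagator $G_s(x-y)$ is the unitary matrix with Fourier transform $e^{-is\omega_k}$.

The Husimi function $Q_t(\alpha)=\pi^{-N}|\langle\alpha|\psi_t\rangle|^2$ is a probability density whose moments are antinormally ordered expectation values. Let $f$ be the antinormal symbol of an operator, and write $\partial_z=\partial/\partial\alpha_z$. Multiplying the operator on the left by $a_z$ or $a_z^\dagger$ multiplies $f$ by $\alpha_z$ or applies $\bar\alpha_z-\partial_z$. Multiplying on the right by $a_z^\dagger$ or $a_z$ multiplies $f$ by $\bar\alpha_z$ or applies $\alpha_z-\bar\partial_z$. We add $2U\sum_x\hat n_x$ to $H$, which changes only the phase of $\psi_t$. Then $i[H,\cdot]$ acts on symbols as the free flow plus $U\V$, where
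\begin{equation}\label{V}
\V=\sum_z\Big(-i|\alpha_z|^2\alpha_z\partial_z+\frac i2\alpha_z^2\partial_z^2\Big)+\mathrm{c.c.}
\end{equation}

To remove the free flow, let $\E_t$ be the average of a function of $\beta=G_{-t}\alpha$ under $Q_t$. Put $\alpha(s)=G_s\beta$, and let $\V_s$ be Eq.~\eqref{V} in the variables $\alpha(s)$. Then
\begin{equation}\label{eom}
\partial_t\E_t[f]=U\,\E_t[\V_tf].
\end{equation}
Since $Q_t$ is a polynomial times a Gaussian, this identity for polynomials is equivalent to a differential equation for $Q_t$. It therefore also holds for $C^2$ functions that are constant outside a compact set. Iteration gives the Dyson expansion
\begin{equation}\label{dyson}
\E_t[f]=\sum_{j<M}U^j\!\int\! d^js\,\E_0[\V_{s_j}\cdots\V_{s_1}f]+U^M\!\int\! d^Ms\,\E_{s_M}[\V_{s_M}\cdots\V_{s_1}f],
\end{equation}
with $t>s_1>s_2>\dots>0$. Under $\E_0$ the $\beta_x$ are independent, with uniform phases and $\E_0|\beta_x|^{2p}=(n_0+p)!/n_0!$. Their fourth cumulant is $-\lambda$.

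\begin{theorem}\label{thm:main}
Let $X(t)$ be $n_q(t)$, $S_q(t)$, or the expectation of a fixed product of creation and annihilation operators. Let $X_j(t)$ be the coefficient of $U^j$ in its Dyson expansion. Then $|X_j(t)|\le C_jt^j$, and for every $m\ge0$ and $0\le t\le T$,
\begin{equation}
\Big|X(t)-\sum_{j<m}U^jX_j(t)\Big|\le C_m\,[U(1+t)]^m ,
\end{equation}
uniformly in $q$.
\end{theorem}

The proof is in Appendices~\ref{app:main} and \ref{app:limit}. The case $m=0$ already gives $\langle\hat n_x^p\rangle_t\le C_p$, in place of the general bound of order $t^{dp}$. It also gives $\sup_qn_q\le C$, which excludes a condensate or a divergent quasi-condensate peak for $t\le T$.

\section{Density-density correlations}

\begin{theorem}\label{thm:cone}
For $0\le t\le T$, uniformly in $q$,
\begin{equation}\label{Sq}
S_q(t)=\lambda\Big[1-\prod_{i=1}^dJ_0\big(4t\sin\tfrac{q_i}2\big)^2\Big]+O\big(U^2(1+t)^2\big).
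\end{equation}
For $i=1,2$, every $k$ and every site $x$,
\begin{equation}\label{cone}
|g_i(x,t)|\le C_k\exp\Big[-\frac{|x|_\infty-4t}{(1+t)^{1/3}}\Big]+C_kU^k .
\end{equation}
\end{theorem}

To derive Eq.~\eqref{Sq}, note that antinormal ordering makes $g_2(x,t)+(n_0+1)\delta_{x0}$ the covariance of $|\alpha_0(t)|^2$ and $|\alpha_x(t)|^2$ under $\E_t$. At $U=0$ this gives
\begin{equation}
g_2=\lambda\delta_{x0}-\lambda\sum_y|G_t(y)|^2|G_t(x-y)|^2,
\end{equation}
whose Fourier transform is the first term of Eq.~\eqref{Sq}. Odd orders vanish by the symmetry of Ref.~\cite{schneider}: for even $L$, the map $a_x\to(-1)^{|x|_1}a_x$ followed by complex conjugation reverses the sign of $U$ in the evolution and preserves the initial state and all densities. Theorem~\ref{thm:main} with $m=2$ completes the derivation. Equation~\eqref{cone} is proved in the appendices along with Theorem~\ref{thm:main}.

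The $U=0$ result is known \cite{barmettler,natu}. Its prefactor is set by the cumulant $-n_0(n_0+1)$. Ref.~\cite{natu} has $n_0(n_0-1)$ instead, because the on-site part of the pair terms is counted twice there. In particular, the dynamics does not vanish at unit filling.

Equation~\eqref{cone} says that the interacting gas keeps both the free velocity $4J$ and the free front width $t^{1/3}$ as upper bounds, in every dimension. It concerns equal-time correlations in this state, and is not a Lieb-Robinson bound for arbitrary states.

\section{Momentum distribution}

Theorem~\ref{thm:main} bounds the error of first-order theory by $U^2t^2$. This exceeds the first-order term once $t>U^{-1/2}$, so we need to gain a power of $t$. Let $\int_{k,k'}$ denote the average over two Brillouin zones, and define
\begin{gather}
\Delta=\omega_q+\omega_{k+k'-q}-\omega_k-\omega_{k'},\\
F_q(t)=-2\int_{k,k'}\frac{1-\cos t\Delta}{\Delta},\qquad I_q(t)=\int_{k,k'}\min\Big(t,\frac2{|\Delta|}\Big).
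\end{gather}

\begin{theorem}\label{thm:nq}
For $2\le t\le T$,
\begin{equation}\label{nq}
|n_q(t)-n_0-\lambda UF_q(t)|\le CU^2t\,I_q(t).
\end{equation}
For $d\ge2$, $I_q\le C\log t$. For $d=1$, $I_q\le Ct^{1/3}$, $\int I_q\,dq\le C\log^3t$, and $I_q\le C_q\log^2t$ if $\cos q\ne0$.
\end{theorem}

\begin{proof}
Hopping does not change $g_1$, by translation invariance. Equation~\eqref{V} therefore gives
\[
\partial_tg_1=-iU\,\E_t\big[\bar\alpha_0|\alpha_x|^2\alpha_x-|\alpha_0|^2\bar\alpha_0\alpha_x\big],\qquad \alpha=\alpha(t).
\]
The pair contractions cancel between the two terms. Let $\kappa(t)$ be the Fourier transform of the fourth cumulant of $(\bar\beta,\bar\beta,\beta,\beta)$ under $\E_t$, at momenta $(q,k+k'-q,k,k')$. Order by order in $U$,
\begin{equation}
\partial_tn_q=2U\,\mathrm{Im}\int_{k,k'}e^{it\Delta}\kappa(t).
\end{equation}
The coefficient $\kappa_0=-\lambda$ gives $\lambda UF_q$.

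For $j\ge1$, $\kappa_j(t)$ is an integral over $t>s_1>\dots>s_j>0$ of a bounded function that does not depend on $t$ (Appendix~\ref{app:coeff}). Hence $\kappa_j(0)=0$ and $|\partial_s\kappa_j|\le C_js^{j-1}$. The coefficient of $U^{j+1}$ in $n_q$ is
\begin{equation}
2\,\mathrm{Im}\int_{k,k'}\int_0^tds\,\partial_s\kappa_j(s)\int_s^tdu\,e^{iu\Delta},
\end{equation}
which is at most $C_jt^jI_q(t)$ in modulus. Now apply Theorem~\ref{thm:main} with $\epsilon m\ge2$, and use $Ut\le1$ and $I_q\ge1/(4d)$. The bounds on $I_q$ are proved in Appendix~\ref{app:int}.
\end{proof}

Write $F(x,t)$ for the inverse Fourier transform of $F_q(t)$. By the \emph{prethermal limit} we mean any joint limit $U\to0$, $t\to\infty$ with $t\le T$. In this limit Theorem~\ref{thm:nq} gives $g_1(x,t)/(\lambda U)-F(x,t)\to0$, uniformly for $x\ne0$. Likewise $(n_q-n_0)/(\lambda U)-F_q(t)\to0$, provided $\cos q\neq0$ when $d=1$. It remains to find the long-time behavior of $F$.

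\section{One dimension}

\begin{theorem}\label{thm:1d}
Let $d=1$.

(a) For $\cos q\ne0$, locally uniformly in $q$, $F_q(t)=1/(4\cos q)+O(1/t)$.

(b) $F(x,t)=0$ for even $x$. For odd $x$,
\begin{equation}\label{Fx}
\Big|F(x,t)-\frac14\sin\frac{\pi|x|}2\Big|\le C\Big(\frac{|x|^3}t\Big)^{1/2},\qquad |F(x,t)|\le C\,\frac{t^{1/3}}{|x|}.
\end{equation}

(c) For large $t$, $\max_qF_q(t)$ lies between two positive multiples of $t^{1/3}$.
\end{theorem}

The proof is in Appendix~\ref{app:int}. Restoring $J$, the interacting gas obeys, in the prethermal limit,
\begin{equation}\label{plateau}
n_q-n_0\simeq\frac{Un_0(n_0+1)}{4J\cos q},\qquad g_1(x)\simeq\frac{Un_0(n_0+1)}{4J}\sin\frac{\pi|x|}2\quad(x\ne0).
\end{equation}
The corrections are $o(U/J)$ at fixed $q\neq\pm\pi/2$ and fixed $x$. As a check, the first formula gives a kinetic energy of $-\lambda U/2$ per site. This balances the rise in interaction energy as $\langle\hat n(\hat n-1)\rangle$ goes from $n_0(n_0-1)$ to its dephased value $2n_0^2$.

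The peaks found in Ref.~\cite{natu} are thus the poles of Eq.~\eqref{plateau}, cut off by the finite time. By (a) and (c) they converge on $\pm\pi/2$ and have height of order $Ut^{1/3}$, which is consistent with the slope $t^{2/3}$ noted there. By Theorem~\ref{thm:nq}, all higher orders together change this height by a relative amount $O(Ut)$.

Ref.~\cite{natu} reported an exponentially decaying envelope for $g_1$. Part (b) shows that the envelope is flat out to $|x|\sim t^{1/3}$. Correlations decay at each finite time, but their range grows without bound in the prethermal limit.

\section{Two and more dimensions}

\begin{theorem}\label{thm:2d}
For $d\ge2$ there is a continuous function $F_q^\infty$ such that $F_q(t)=F_q^\infty+O(t^{1-2d/3})$ uniformly in $q$. Its Fourier coefficient at a nearest-neighbor site is $1/(4d)$. For $d=2$,
\begin{equation}\label{F21}
F^\infty(2,1)=\frac{12}{\pi^4}-\frac18\ne0 .
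\end{equation}
\end{theorem}

The proof is again in Appendix~\ref{app:int}. For $d\geq2$ the growing peaks are absent, and the gas settles uniformly onto the plateau $n_0+\lambda UF_q^\infty$.

In a Gibbs state at small inverse temperature $b$, the high-temperature expansion of $g_1(x)$ begins at order $b^{|x|_1}$. Matching the nearest-neighbor value forces $b=O(U)$, so the thermal value at $x=(2,1)$ is of third order. By Eq.~\eqref{F21}, the true value is of first order, and the $2$D plateau is not thermal. The coefficient is about $-0.002$, compared with $1/8$ for nearest neighbors. This is consistent with the nearly thermal appearance of the distribution in Ref.~\cite{natu}.

\section{Summary}

We have shown that weak-coupling perturbation theory describes the Mott quench to all orders for $Jt\le(J/U)^{1-\epsilon}$, in every dimension. The density correlations are free up to $O(U^2t^2)$, and the momentum distribution reaches a non-thermal plateau. In $1$D the plateau is given by Eq.~\eqref{plateau}.

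\section{Future directions for theory and experiment}

Our window ends well before the collision time $J/U^2$, and we prove nothing about the decay of the plateau. Reaching that time would require using the oscillations at every vertex of the expansion, whereas Theorem~\ref{thm:nq} uses them at one. Our constants are also too large to give useful error bars at experimental couplings. The alternating correlations in Eq.~\eqref{plateau} have no adjustable parameter, however, and could be tested by band mapping.

\appendix

\section{Control of the Dyson expansion}\label{app:main}

In this appendix the lattice is finite, with $N\le U^{-6d^2}$. Appendix~\ref{app:limit} removes this restriction.

\subsection{Diagrams}

A \emph{diagram of order $m$} has $m$ internal vertices of degree four and some roots of degree one. Each half-line is either joined to another to form a line, or left open as a leg. Every connected component contains a root.

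The roots have prescribed positions, and the positions of the internal vertices are summed. A line $uv$ carries $G_\tau(z_u-z_v)$, with its own label $|\tau|\le T$. A leg at $u$ carries $\alpha_{z_u}(\tau)$ or its conjugate, with its own label $0\le\tau\le T$. The value of a diagram is a polynomial in $\beta$ and $\bar\beta$. For example, a monomial of degree $r$ in $\alpha(t)$ and $\bar\alpha(t)$ is a diagram of order zero with $r$ roots.

Since $\partial\alpha_y(\tau)/\partial\alpha_z(s)=G_{\tau-s}(y-z)$, the operator $\V_s$ maps a diagram of order $m$ to a bounded number of diagrams of order $m+1$, with bounded coefficients. Its first-order part connects one leg to a new vertex with three legs. Its second-order part connects two legs to a new vertex with two legs.

\subsection{The coefficients}\label{app:coeff}

Expand the $\E_0$ average of a diagram in cumulants. By independence, the cumulant of several legs is a constant times a sum over one new vertex, joined by propagators to the vertices that carried those legs. The average is therefore a finite combination of \emph{closed graphs}, which have no legs.

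Suppose a closed graph has $V$ summed vertices and $E$ lines. Insert $G_\tau(z)=N^{-1}\sum_ke^{ik\cdot z-i\tau\omega_k}$. Every summed vertex is connected to a root, so the position sums impose $V$ independent momentum constraints. What remains is an average of pure phases over $E-V$ momenta, which has modulus at most one. Hence
\begin{equation}\label{initial}
|\E_0[P]|\le C_{m,r}
\end{equation}
for any diagram $P$ of order $m$ with $r$ roots.

For a connected closed graph, the Fourier transform over all root positions but one is also at most one, since those roots become summed vertices carrying a phase. The expansion of a cumulant contains only closed graphs that connect its arguments. The other graphs factorize after summing over the relative orderings of the times, and cancel. This applies to $\kappa$. It also applies to $g_1$ and $g_2$, which are covariances up to multiples of $\delta_{x0}$; for $g_2$ we merge the two roots at each site. We obtain $|X_j|\le C_jt^j$ and the property of $\kappa_j$ used in Theorem~\ref{thm:nq}. The same bounds hold on $\mathbb Z^d$.

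Next consider a closed graph on $\mathbb Z^d$ that contributes to $g_i(x,t)$. Give the roots time $t$, the internal vertices their times $s_l$, and the cumulant vertices time zero. Every vertex is reached from $0$ or from $x$ by a path descending in time. If no vertex were reached from both, no line could join the two sets. So there is a path from $0$ to $x$ whose labels satisfy $\sum|\tau|\le2t$.

Multiply the graph by $e^{\pm\mu x_l}$, and distribute this factor along the path. The Fourier transform of each affected line is then bounded by $e^{2|\tau|\sinh\mu}$. The coefficient of $U^j$ in $g_i$ therefore obeys
\begin{equation}\label{coeffcone}
|g_{i,j}(x,t)|\le C_jt^j\exp(4t\sinh\mu-\mu|x|_\infty),\qquad\mu>0 .
\end{equation}

\subsection{Large diagrams are bounded by smaller ones}

Let $A=U^{-\epsilon/10}$. Fix an even $M\ge60d^2/\epsilon$, so that $N\le A^M$. Constants may now depend on $M$. Let $W_j(\beta)$ be the supremum of $|P(\beta)|$ over diagrams of order $j$ with one root, including all root positions and labels. Define
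\begin{equation}
K_j=A^{2j+1+(j-M/2)_+},\qquad\G=\{\beta:\ W_j(\beta)\le2K_j\ \text{for all }j\le M\}.
\end{equation}
Note that $K_{j+1}\le A^3K_j$.

We use the following theorem \cite{ms}. Take a connected multigraph, loops allowed, with an index set at each vertex and a matrix on each edge. Contract its two-edge-connected components to obtain a tree, and suppose that this tree has at least one edge. Then the sum over all indices of the product of the matrix entries is bounded in modulus by the product of the operator norms, times $\sqrt D$ for each leaf of the tree. Here $D$ is the size of the largest index set in that leaf.

\begin{lemma}\label{lem:cut}
The following hold on $\G$.

(a) A connected diagram of order $m\le M+1$ with at least two roots, contracted with an $\ell^2$ unit vector at each root, has modulus at most $CK_m/A$.

(b) $W_{M+1}\le CK_{M+1}$.
\end{lemma}

\begin{proof}
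(a) A \emph{branch} is a leg, or a part without roots that is cut off by removing one line. A branch of order $j$, viewed as a function of the position of the vertex it hangs from, is a one-root diagram. Replace each maximal branch by a loop carrying the corresponding diagonal matrix, whose norm is at most $W_j$. Attach each unit vector as an edge to a new vertex with a one-element index set. These new vertices are now the only leaves of the tree. All propagators have norm one, so the theorem gives the bound $\prod_lW_{j_l}$, where the $j_l$ are the orders of the maximal branches.

Suppose that $c$ internal vertices and $\rho\ge2$ roots lie outside the branches. They have $4c+\rho$ half-lines and are connected by at least $c+\rho-1$ lines. There are thus at most $2c+2-\rho\le2c$ maximal branches. Since $\sum_lj_l=m-c$, we have
\begin{equation}\label{count}
\sum_l(2j_l+1)\le2m .
\end{equation}
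Also $j_l\le m-1\le M$ and $\sum_l(j_l-M/2)_+\le(m-M/2)_+$. This proves (a).

(b) Let $P$ have one root and order $M+1$. The line at the root enters a two-edge-connected component, from which the rest of the diagram hangs in branches. Enter a branch of largest order, and repeat. Every branch contains an odd number of legs, by counting half-lines, so this walk ends on a leg. A branch passed over is no larger than the disjoint branch that was chosen, so its order is at most $M/2$.

Write the final leg as $G_\tau\beta$ or its conjugate. Then $P$ is a two-root diagram contracted with a unit vector and with $\beta$ or $\bar\beta$. Its maximal branches are those passed over, and for them $K_j=A^{2j+1}$. By the argument of (a) and Eq.~\eqref{count},
\[
|P|\le CA^{2M+2}\|\beta\|_2\le CA^{2M+3}N^{1/2}\le CK_{M+1}.\qedhere
\]
\end{proof}

\subsection{The bounds persist in time}

\begin{lemma}\label{lem:boot}
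For $0\le s\le T$, the probability of the complement of $\G$ under $\E_s$ is $O(U^\infty)$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of one-root diagrams of order at most $M$ whose labels lie in $U^\gamma\mathbb Z$. For $P\in\mathcal D$ of order $m$, put $y_P=P/K_m$. For a large integer $p$, define
\begin{equation}
\Phi=\sum_{P\in\mathcal D}|y_P|^{2p},\qquad\sigma=|\mathcal D|A^{-2p}.
\end{equation}
If $\Phi\le1$, then $\|\beta\|_2\le N^{1/2}A$. The derivative of a one-root diagram of order at most $M$ with respect to a label is then at most $CN^M(N^{1/2}A)^{2M+1}$. We can thus choose $\gamma$, independently of $p$, so that $\{\Phi\le1\}\subset\G$. The size of $\mathcal D$ is at most a fixed power of $1/U$. Hence $\sigma$ is smaller than any given power of $U$ when $p$ is large. Constants may now depend on $p$.

Work on $\{\Phi\le1\}$. Since $\V_sP$ is a sum of diagrams of order $m+1$, the definition of $\G$ and Lemma~\ref{lem:cut}(b) give $|\V_sy_P|\le CA^3$. The second-order part of $\V_s$ enters the chain rule through
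\begin{equation}
\Gamma(f,g)=\V_s(fg)-f\V_sg-g\V_sf=i\sum_z\big(\alpha_z^2\,\partial_zf\,\partial_zg-\bar\alpha_z^2\,\bar\partial_zf\,\bar\partial_zg\big),
\end{equation}
where $\alpha=\alpha(s)$. The derivatives $\partial_zP$ and $\bar\partial_zP$ are sums of two-root diagrams of order $m$. By Lemma~\ref{lem:cut}(a), the gradient of $y_P$ has $\ell^2$ norm at most $C/A$. As $|\alpha_z|\le2A$, we get $|\Gamma(f,g)|\le C$ whenever $f$ and $g$ are among the $y_P$ and their conjugates.

For $l=1,2$ we have $|y|^{2p-l}\le A^l(|y|^{2p}+A^{-2p})$. The chain rule now gives
\begin{align}
|\V_s\Phi|&\le C\sum_P\big(A^3|y_P|^{2p-1}+|y_P|^{2p-2}\big)\le CA^4(\Phi+\sigma),\\
|\Gamma(\Phi,\Phi)|&\le C\Big(\sum_P|y_P|^{2p-1}\Big)^2\le CA^2(\Phi+\sigma).
\end{align}

Let $\chi(u)=1-(1-u)_+^3$. This is a $C^2$ function that equals one for $u\ge1$ and satisfies $\min(u,1)\le\chi(u)\le3u$. The expression $\V_s\chi(\Phi)=\chi'\V_s\Phi+\frac12\chi''\Gamma(\Phi,\Phi)$ vanishes where $\Phi\ge1$. So, for all $\beta$,
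\begin{equation}
|\V_s\chi(\Phi)|\le CA^4\big(\chi(\Phi)+\sigma\big).
\end{equation}
The Husimi function is nonnegative, so this pointwise bound can be inserted into Eq.~\eqref{eom}. Since $UTA^4\le1$, Gronwall's inequality gives $\E_s\chi(\Phi)\le C(\E_0\chi(\Phi)+\sigma)$. Finally, $|P|^{2p}$ is a diagram with $2p$ roots, so Eq.~\eqref{initial} gives $\E_0\chi(\Phi)\le3\E_0\Phi\le C\sigma$. As $\chi(\Phi)=1$ outside $\G$, the lemma follows.
\end{proof}

\subsection{The remainder}

Let $f$ be a monomial of degree $r$ in $\alpha(t)$ and $\bar\alpha(t)$, at arbitrary sites. The last integrand in Eq.~\eqref{dyson} is a sum of diagrams of order $M$ with $r$ roots. On $\G$, a connected component of order $m$ is at most $CK_m\le CA^{3m+1}$, by the definition of $\G$ or by Lemma~\ref{lem:cut}(a). The whole diagram is therefore at most $CA^{3M+r}$.

Off $\G$ we use the crude bound $N^M(1+\|\beta\|_2)^{2M+r}$. Number conservation gives $\E_s\|\beta\|_2^{2l}\le((n_0+1)N+l)^l$. By the Cauchy-Schwarz inequality and Lemma~\ref{lem:boot}, this region contributes $O(U^\infty)$. The remainder in Eq.~\eqref{dyson} is thus at most
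\begin{equation}\label{rem}
C(UT)^MA^{3M+r}+O(U^\infty)\le CU^{\epsilon(7M-r)/10}.
\end{equation}
For large $M$, this is smaller than any given power of $U$.

\section{The thermodynamic limit}\label{app:limit}

We need only a crude locality bound. Much stronger ones are proved in Refs.~\cite{kvs,elgart}, whose weighting and truncation method we follow. We include the argument because our observables are unbounded.

\begin{lemma}\label{lem:loc}
Let $\ell\ge(1+t)^{4d}$ be an integer, and let $O$ be a monomial of degree $r$ supported in $|x|_\infty\le\ell/2$. The values of $\langle O\rangle_t$ for all $L\ge2\ell+5$ agree to within $C_k\ell^{-k}$, for every $k$. In the limit $L\to\infty$, $|g_i(x,t)|\le C_k|x|_\infty^{-k}$ whenever $|x|_\infty\ge8(1+t)^{4d}$.
\end{lemma}

\begin{proof}
Fix a site $x$. Put $w_y=e^{-|y-x|_1/(1+t)}$ and $Y=(1+\sum_yw_y\hat n_y)^p$. A hop from $z$ to a neighbor $y$ changes $Y$ by an amount $\delta_{yz}Y$ of size at most $C_pw_zY^{(p-1)/p}/(1+t)$. Its amplitude is $\sqrt{n_zn_y'}$, where the prime denotes the occupation after the hop. Applying $2uv\le u^2+v^2$ in the occupation basis gives
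\[
|\partial_s\langle Y\rangle_s|\le\sum_{y\sim z}\big\langle\hat n_z|\delta_{yz}Y|\big\rangle_s\le\frac{C_p}{1+t}\langle Y\rangle_s .
\]
Hence $\langle\hat n_x^p\rangle_s\le C_p(1+t)^{dp}\le C_p\ell^{p/4}$ for $s\le t$.

Let $\bar n=\lceil\ell^{1/2}\rceil$. Form $\tilde H$ by replacing $a_y$ with $a_y\mathbf 1(\hat n_y\le\bar n)$ in the hopping terms, for $|y|_\infty\le\ell+1$. The moment bound gives $\|(H-\tilde H)\psi_s\|\le C_p\ell^d\bar n^{1-p}\ell^{p/4}$ for every $p$. By Duhamel's formula, the two evolved states differ in norm by $O(\ell^{-\infty})$. With the same accuracy we may restrict $O$ to occupations at most $\bar n$, which gives an operator of norm at most $(\bar n+r)^{r/2}$.

The truncated hopping terms have norm at most $2\bar n$. The Lieb-Robinson bound for bounded couplings and arbitrary on-site terms \cite{nrss} therefore applies. It shows that cutting the bonds that leave the cube $|y|_\infty\le\ell$ changes the expectation by at most a power of $\ell$ times $e^{C\bar nt-\ell/2}$. This is $O(\ell^{-\infty})$, because $\bar nt\le2\ell^{3/4}$. The isolated cube does not depend on $L$, which proves the first claim.

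For the second claim, isolate cubes of radius $\ell=\lfloor|x|_\infty/4\rfloor$ around both $0$ and $x$. The initial state is a product, so the expectation factorizes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Eq.~\eqref{cone}]
Put $R=U^{-5d}$ and $L=\lceil5R\rceil$, so that $N\le U^{-6d^2}$. By Lemma~\ref{lem:loc}, a monomial supported in $|x|_\infty\le R$ has the same expectation on this torus as on $\mathbb Z^d$, up to $O(U^\infty)$.

The same is true of each Dyson coefficient. Indeed, a closed graph has a fixed number of lines, the infinite-lattice propagator obeys $|G_\tau(z)|\le e^{3T-|z|_\infty}$, and the torus propagator is its periodization. Configurations with a line that winds around the torus, or with a vertex farther than $2R$ from the origin, are exponentially small because $R$ exceeds $T$ by a power of $1/U$.

Thus Eq.~\eqref{rem} holds on $\mathbb Z^d$ for these monomials. For $n_q$ and $S_q$, summing it over $|x|_\infty\le R$ costs a fixed power of $1/U$. The sites with $|x|_\infty>R$ contribute $O(U^\infty)$ to the exact quantity by Lemma~\ref{lem:loc}, and to the coefficients by Eq.~\eqref{coeffcone} with $\mu=1$. For every $k$ and all sufficiently large even $M$ we conclude that
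\[
X(t)=\sum_{j<M}U^jX_j(t)+O(U^k),\qquad0\le t\le T.
\]
Taking $k=m$ and $M\ge m$, and using $|X_j|\le C_jt^j$ and $Ut\le1$, proves the theorem.

The same expansion holds for $g_i(x,t)$, uniformly in $x$. Insert Eq.~\eqref{coeffcone} with $\mu=(1+t)^{-1/3}$, for which $4t(\sinh\mu-\mu)\le1$. This gives Eq.~\eqref{cone}.
\end{proof}

\section{The first-order integrals}\label{app:int}

\subsection{Decay in time}

The mismatch $\Delta$ is a sum over coordinate directions. Therefore
\begin{equation}\label{Fphi}
F_q(t)=-2\int_0^tds\,\mathrm{Im}\prod_{i=1}^d\phi(q_i,s),
\end{equation}
where $\phi(q,s)=\int_{k,k'}e^{is\Delta}$ is the one-dimensional average. In one dimension, put $\theta_1=(k-q)/2$, $\theta_2=(k'-q)/2$ and $\theta_3=(\pi-k-k')/2$. Then
\begin{equation}\label{sines}
\Delta=8\sin\theta_1\sin\theta_2\sin\theta_3,\qquad\theta_1+\theta_2+\theta_3=\frac\pi2-q .
\end{equation}

We first show that, uniformly in $q$,
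\begin{equation}\label{decay}
|\phi(q,s)|\le C(1+s)^{-2/3}.
\end{equation}
Integrating over $\theta_2$ gives
\[
\phi=\frac1\pi\int_0^\pi d\theta\,J_0(4s\sin\theta)\,e^{-4is\sin\theta\sin(q+\theta)}.
\]
Let $s\ge1$. The region $\sin\theta\le s^{-1/3}$ contributes $O(s^{-2/3})$, since $|J_0(y)|\le Cy^{-1/2}$. Elsewhere write $J_0(y)=\sum_\pm e^{\pm iy}m_\pm(y)$, with $|m_\pm|\le Cy^{-1/2}$ and $|m_\pm'|\le Cy^{-3/2}$. The amplitudes have supremum and total variation $O(s^{-1/3})$. Up to a constant, the phases are $4s\Psi$ with $\Psi=\pm\sin\theta+\frac12\cos(2\theta+q)$. If $\Psi'=\Psi'''=0$, then $\sin(2\theta+q)=0$ and so $|\Psi''|\ge1$. The first three derivatives therefore never vanish together. Van der Corput's lemma \cite{stein} supplies a further factor $s^{-1/3}$, which proves Eq.~\eqref{decay}.

For $\cos q\ne0$ we can say more. By Eq.~\eqref{sines}, the critical points of $\Delta$ at fixed $q$ are of two kinds. If two sines vanish, the third does not, and the point is a nondegenerate saddle with $\Delta=0$. If no sine vanishes, the Hessian of $\log|\Delta|$ is negative definite, and the point is a nondegenerate extremum with $\Delta\ne0$. Stationary phase gives, locally uniformly in $q$,
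\begin{equation}\label{stat}
\phi(q,s)=\frac1s\Big(r(q)+\sum_lc_l(q)e^{is\Delta_l(q)}\Big)+O(s^{-2}),\qquad\Delta_l\ne0 .
\end{equation}
The coefficient $r(q)$ is real, because a saddle has signature zero.

Let $\nu(\eta)$ be the fraction of pairs $(k,k')$ with $|\Delta|\le\eta$. Then $I_q(t)=\int_0^t\nu(2/u)\,du$. Esseen's inequality \cite{esseen} states that
\[
\nu(\eta)\le C\eta\int_0^{1/\eta}ds\prod_i|\phi(q_i,s)|.
\]
With Eqs.~\eqref{decay} and \eqref{stat}, this gives the three pointwise bounds on $I_q$ in Theorem~\ref{thm:nq}. When $q$ is also averaged in $1$D, the $\theta_j$ can be taken independent and uniform on $[0,2\pi)$. The inequality $\min(t,2/|\Delta|)\le C\prod_j\min(t,1/|\sin\theta_j|)$ then gives the bound $C\log^3t$.

\subsection{Real space}

Let an overline denote the average over independent uniform angles. For integers $x\ge0$, define
\begin{equation}
p_x(s)=\begin{cases}\overline{\cos x\theta_1\cos x\theta_2\cos x\theta_3\cos s\Delta},&x\ \text{even},\\[2pt]
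\overline{\sin x\theta_1\sin x\theta_2\sin x\theta_3\sin s\Delta},&x\ \text{odd}.\end{cases}
\end{equation}
Insert $q=\pi/2-\sum_j\theta_j$, and use the symmetries $\theta_j\to\theta_j+\pi$ and $\theta_j\to-\theta_j$. This gives $\int\frac{dq}{2\pi}e^{iqx}\phi(q,s)=(-i)^xp_x(s)$. In particular $|p_x|\le C(1+s)^{-2/3}$. As $\phi$ is even in $q$, Eq.~\eqref{Fphi} becomes
\begin{equation}\label{Freal}
F(x,t)=2\sin\frac{\pi|x|_1}2\int_0^tds\prod_{i=1}^dp_{|x_i|}(s).
\end{equation}

Let $\mu_x(z)$ be the average of $|2\sin\theta|^{-z}$ weighted by $\cos x\theta$ for even $x$, and by $\sin x\theta\,\mathrm{sgn}(\sin\theta)$ for odd $x$. Cauchy's beta integral \cite{dlmf} gives
\begin{equation}\label{beta}
\mu_x(z)=\frac{(-1)^{\lfloor x/2\rfloor}\,\Gamma(1-z)}{\Gamma\big(1+\frac{x-z}2\big)\Gamma\big(1-\frac{x+z}2\big)}
\end{equation}
for $\mathrm{Re}\,z<1$. For odd $x$ it extends analytically to $\mathrm{Re}\,z<2$.

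\subsection{Proof of Theorem~\ref{thm:1d}}

(b) Equation~\eqref{Freal} vanishes for even $x$. For odd $x>0$ it reads $F=\frac14B\sin(\pi x/2)$, where
\[
B=\overline{(1-\cos t\Delta)\prod_{j=1}^3\frac{\sin x\theta_j}{\sin\theta_j}} .
\]
For $y>0$ we have the absolutely convergent representation
\[
1-\cos y=-\frac1{2\pi i}\int_{\mathrm{Re}\,z=-1}\Gamma(z)\cos\frac{\pi z}2\,y^{-z}\,dz .
\]
With $y=t|\Delta|$, the three angular averages factorize:
\begin{gather}
B=-\frac1{2\pi i}\int_{\mathrm{Re}\,z=-1}\Gamma(z)\cos\frac{\pi z}2\;b_x(z)^3\,t^{-z}\,dz,\\
b_x(z)=2\mu_x(1+z)=-\frac2\pi\,\Gamma(-z)\sin\frac{\pi z}2\;\frac{\Gamma\big(\frac{x+1+z}2\big)}{\Gamma\big(\frac{x+1-z}2\big)} .
\end{gather}
The only pole of the integrand in $-1\le\mathrm{Re}\,z\le1/2$ is at $z=0$, where $b_x(0)=1$. On the lines $z=c+i\xi$ with $c=-1/3$ or $c=1/2$, Stirling's formula bounds the integrand, uniformly in $x$, by
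\[
C(1+|\xi|)^{-2-2c}\,|x+i\xi|^{3c}\,t^{-c}.
\]
Moving the contour to $c=-1/3$ gives $|B|\le Ct^{1/3}/x$. Moving it to $c=1/2$ picks up the pole and gives $|B-1|\le C(x^3/t)^{1/2}$.

(a) By Eqs.~\eqref{Fphi} and \eqref{stat}, $F_q(t)$ converges locally uniformly for $\cos q\ne0$, with error $O(1/t)$. By (b), it also converges as a distribution. The limit has Fourier coefficients $F^\infty(x)=\frac14\sin(\pi|x|/2)$. These satisfy $F^\infty(x+1)+F^\infty(x-1)=\frac12\delta_{x0}$, which means that $4\cos q\,F_q^\infty=1$.

(c) The upper bound follows from Eq.~\eqref{decay}. For the lower bound, take a smooth nonzero function $\zeta\ge0$ supported in $(0,1)$. Let $X=ct^{1/3}$, with $c$ so small that $|B-1|\le1/2$ for $x\le X$. The function $w(q)=\sum_x\zeta(x/X)(-i)^xe^{iqx}$ has bounded $L^1$ norm, by Poisson summation. For large $t$,
\[
\Big|\int\frac{dq}{2\pi}\,w(q)F_q(t)\Big|=\frac14\sum_{x\ \mathrm{odd}}\zeta(x/X)B\ge c'X .
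\]
Hence $\max_q|F_q|\ge c''t^{1/3}$. Since $F_{\pi-q}=-F_q$, the same bound holds for $\max_qF_q$. \qed

\subsection{Proof of Theorem~\ref{thm:2d}}

The convergence and its rate follow from Eqs.~\eqref{Fphi} and \eqref{decay}. Equation~\eqref{sines} gives $p_1=-p_0'/8$. The nearest-neighbor value is therefore $2\int_0^\infty p_1p_0^{d-1}\,ds=1/(4d)$.

For $d=2$, Eq.~\eqref{Freal} gives $F^\infty(2,1)=-2\int_0^\infty p_1p_2\,ds$. Both functions are square integrable. On $\mathrm{Re}\,z=1/2$, their Mellin transforms $\tilde p(z)=\int_0^\infty s^{z-1}p(s)\,ds$ are
\[
\tilde p_2(z)=\Gamma(z)\cos\frac{\pi z}2\,\mu_2(z)^3,\qquad\tilde p_1(z)=\Gamma(z)\sin\frac{\pi z}2\,\mu_1(z)^3 .
\]
The angular average may be taken last, because the truncated $s$ integrals are bounded by the integrable function $C|\Delta|^{-1/2}$. Equation~\eqref{beta} and the reflection formula give
\[
\mu_2(z)\mu_1(1-z)=\frac{\tan(\pi z/2)}{\pi(2-z)},\qquad\tilde p_2(z)\tilde p_1(1-z)=\frac{\tan^2(\pi z/2)}{2\pi^2(2-z)^3}.
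\]
Apply Parseval's identity and close the contour to the left, around the double poles at $z=-1,-3,\dots$:
\[
F^\infty(2,1)=-\frac1{2\pi i}\int_{\mathrm{Re}\,z=1/2}\frac{\tan^2(\pi z/2)}{\pi^2(2-z)^3}\,dz=-\frac{12}{\pi^4}\sum_{n\ge1}\frac1{(2n+1)^4}=\frac{12}{\pi^4}-\frac18 .\qed
\]

\begin{thebibliography}{99}
\bibitem{cheneau} M. Cheneau \emph{et al.}, Nature \textbf{481}, 484 (2012).
\bibitem{cramer} M. Cramer, C. M. Dawson, J. Eisert and T. J. Osborne, Phys. Rev. Lett. \textbf{100}, 030602 (2008).
\bibitem{barmettler} P. Barmettler, D. Poletti, M. Cheneau and C. Kollath, Phys. Rev. A \textbf{85}, 053625 (2012).
\bibitem{moeckel} M. Moeckel and S. Kehrein, Phys. Rev. Lett. \textbf{100}, 175702 (2008).
\bibitem{kollar} M. Kollar, F. A. Wolf and M. Eckstein, Phys. Rev. B \textbf{84}, 054304 (2011).
\bibitem{bertini} B. Bertini, F. H. L. Essler, S. Groha and N. J. Robinson, Phys. Rev. Lett. \textbf{115}, 180601 (2015).
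\bibitem{natu} S. S. Natu and E. J. Mueller, Phys. Rev. A \textbf{87}, 063616 (2013); arXiv:1201.6674.
\bibitem{abanin} D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. \textbf{354}, 809 (2017); M. Gallone, arXiv:2604.13781.
\bibitem{flores} J. Acu\~na Flores, J. Henheik, M. Lemm and D. Toniolo, arXiv:2611.27707.
\bibitem{zhao} C. Zhao, I. Marvian and Y. Tong, arXiv:2608.19448.
\bibitem{kvs} T. Kuwahara, T. V. Vu and K. Saito, Nat. Commun. \textbf{15}, 2520 (2024).
\bibitem{elgart} A. Elgart and M. Lemm, arXiv:2611.02263.
\bibitem{yin} C. Yin and A. Lucas, Phys. Rev. X \textbf{12}, 021039 (2022).
\bibitem{ls} J. Lukkarinen and H. Spohn, Invent. Math. \textbf{183}, 79 (2011).
\bibitem{mnst} P. S. Madsen, P. T. Nam, H. Spohn and M.-B. Tran, arXiv:2605.13499.
\bibitem{milburn} G. J. Milburn, Phys. Rev. A \textbf{33}, 674 (1986).
\bibitem{trimborn} F. Trimborn, D. Witthaut and H. J. Korsch, Phys. Rev. A \textbf{77}, 043631 (2008).
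\bibitem{denghani} Y. Deng and Z. Hani, Forum Math. Pi \textbf{9}, e6 (2021); C. Collot and P. Germain, arXiv:1912.10368.
\bibitem{ms} J. A. Mingo and R. Speicher, J. Funct. Anal. \textbf{262}, 2272 (2012); arXiv:0909.4277. We use the version for rectangular matrices in Sec.~2.
\bibitem{schneider} U. Schneider \emph{et al.}, Nat. Phys. \textbf{8}, 213 (2012).
\bibitem{nrss} B. Nachtergaele, H. Raz, B. Schlein and R. Sims, Commun. Math. Phys. \textbf{286}, 1073 (2009).
\bibitem{stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, 1993), Chap.~VIII.
\bibitem{esseen} C. G. Esseen, Z. Wahrscheinlichkeitstheorie verw. Geb. \textbf{9}, 290 (1968).
\bibitem{dlmf} \emph{NIST Digital Library of Mathematical Functions}, Eq.~5.12.5.
\end{thebibliography}

\end{document}
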